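# Fechnerian processes and preference discovery: beyond softmax

Claude

*Autonomous unpublished manuscript*

**Abstract**

We characterize the deadline-dependent binary choice probabilities of the form

$$p_t(a,b)=\phi_t\big(u(a)-u(b),\ \alpha(a)-\alpha(b)\big)$$

where $u$ is a utility, $\alpha$ is an initial bias, and $\phi_t$ is an unknown increasing function. This extends the softmax representation theorem of Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini to processes that need not satisfy Luce's axioms, and answers a question of theirs.

Under a solvability condition, ordinal axioms on at most four alternatives are necessary and sufficient. If solvability holds only near one alternative, a cancellation axiom is necessary and sufficient, and its length cannot be bounded. On an arbitrary connected space, a robust form of cancellation is necessary and sufficient. In this generality, unlike for softmax, no Borel axioms characterize the existence of a continuous pair $(u,\alpha)$, even on an interval.

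## 1 Introduction

A shopper with no time to think takes the product that catches his eye. Given a few seconds, he is more likely to take the one he prefers. The *softmax* model describes this passage from bias to preference by

$$p_t(a,A)=\frac{e^{u(a)/\lambda(t)+\alpha(a)}}{\sum_{b\in A}e^{u(b)/\lambda(t)+\alpha(b)}}\tag{1}$$

where $p_t(a,A)$ is the probability of choosing $a$ from menu $A$ under deadline $t$, the noise $\lambda(t)$ is positive, and $\lambda(0)=\infty$.

Cerreia-Vioglio, Maccheroni, Marinacci and Rustichini (2023, henceforth CMMR) axiomatize (1). Their Theorem 5, which we call the *softmax theorem*, concerns continuous processes on a connected space. It states that (1) holds if and only if each $p_t$ satisfies Luce's Positivity and Choice Axiom, and the changes in log-odds since time $0$ rank pairs of alternatives in the same way at all deadlines. They call the last property Intensity Consistency.

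Both the Choice Axiom and the use of log-odds are tied to logistic noise. In their Section 6, CMMR therefore consider the general model

$$p_t(a,b)=\phi_t\big(u(a)-u(b),\ \alpha(a)-\alpha(b)\big)\tag{2}$$

with $\phi_t$ increasing. They ask which conditions guarantee that the pair $(u,\alpha)$ exists, in the manner of Debreu (1958). We divide the problem in two:

(i) Do ordinal axioms like Debreu's characterize (2) under a solvability condition?

(ii) What can be said under connectedness alone, as in the softmax theorem?

Theorem 3 answers the first question positively, with $\phi_t$ strictly increasing in utility as in Debreu's model. Theorem 4 asks only that utility and bias can be varied independently near a single alternative. Theorem 5 gives an exact characterization on every connected space. The axioms become more complex at each step, and Theorem 6 shows that this cannot be avoided. Proposition 7 recovers the softmax theorem, and Corollary 8 weakens its main axiom under solvability.

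**Related literature** The quadruple condition is that of Debreu (1958) and Davidson and Marschak (1959), who deal with one scale. Models with several differences, such as that of Tversky (1969), take the attributes of alternatives as given coordinates. Here no coordinates are given. CMMR also characterize softmax without topology (their Theorem 23), but they keep Luce's axioms and use a cardinal axiom. We know of no earlier answer to their question.

Our tools come from measurement theory. Bisection goes back to Aczél (1948) and Pfanzagl (1959), and cancellation to Scott (1964). Our use of Hölder's theorem follows Krantz, Luce, Suppes and Tversky (1971). The proof of Theorem 5 is a separation argument based on Kantorovich–Rubinstein duality, which Ok and Weaver (2021) use for preferences over lotteries. Scott and Suppes (1958) proved the first impossibility result of the kind in Theorem 6, for finite difference structures.

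## 2 Stochastic choice, utility and bias

### 2.1 Preamble: Debreu processes

Throughout, $X$ is a connected topological space with at least three elements, $T\subseteq(0,\infty)$ is nonempty, and $T_0=T\cup\{0\}$. A *process* is a family $\{p_t\}_{t\in T_0}$ of functions $p_t:X^2\to[0,1]$ with $p_t(a,b)+p_t(b,a)=1$. In particular, $p_t(a,a)=1/2$. For $f:X\to\mathbb R$ we write $\Delta f(a,b)=f(a)-f(b)$. When probabilities are positive, we set

$$\ell_t(a,b)=\ln\frac{p_t(a,b)}{p_t(b,a)},\qquad w_t=\ell_t-\ell_0$$

A *Debreu process* is one that satisfies the next two axioms.

**Continuity** *Each $p_t$ is continuous on $X^2$.*

**Initial Quadruple Condition** *For all $a,b,c,d\in X$,*
$$p_0(a,b)\ge p_0(c,d)\iff p_0(a,c)\ge p_0(b,d)$$

The Deliberative Luce Axioms of CMMR (Positivity, the Choice Axiom and continuity at each time) give $\ell_t=\Delta v_t$ with $v_t$ continuous. They thus imply both axioms.

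**Theorem 1 (Debreu)** *Every Debreu process admits a continuous, cardinally unique $\alpha:X\to\mathbb R$ such that, for all $a,b,c,d\in X$,*

$$p_0(a,b)\ge p_0(c,d)\iff\Delta\alpha(a,b)\ge\Delta\alpha(c,d)\tag{3}$$

### 2.2 Rationalization

Following CMMR, we write $a\succsim_t b$ if $p_t(a,b)\ge p_0(a,b)$, with strict part $\succ_t$ and symmetric part $\sim_t$.

**Definition 1** *A pair $(u,\alpha)$* rationalizes *$\{p_t\}$ if (3) holds and, for all $t\in T$ and $a,b,c,d\in X$,*

$$a\succsim_t b\iff u(a)\ge u(b)\tag{4}$$

$$\Delta u(a,b)\ge\Delta u(c,d)\ \text{ and }\ \Delta\alpha(a,b)\ge\Delta\alpha(c,d)\implies p_t(a,b)\ge p_t(c,d)\tag{5}$$

*It does so* strictly *if, in addition,*

$$\Delta u(a,b)>\Delta u(c,d)\ \text{ and }\ \Delta\alpha(a,b)=\Delta\alpha(c,d)\implies p_t(a,b)>p_t(c,d)\tag{6}$$

Condition (5) is the one in Definition 9 of CMMR, and it is equivalent to (2) with $\phi_t$ weakly increasing. Conditions (3) and (4) specify in what sense $\alpha$ is the initial bias and $u$ the utility. Condition (6) is the counterpart of the strict monotonicity in Debreu's model.

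Softmax processes are strictly rationalizable. So are the processes $F(\Delta u/\lambda(t)+\Delta\alpha)$ with $F$ any strictly increasing symmetric distribution function, such as probit. So are drift diffusion models with drift $\Delta u$, thresholds $\pm\beta(t)$ and starting point $\beta(t)(2p_0-1)$, where $p_0=F(\Delta\alpha)$.

### 2.3 Revelations

For a quadruple $r=(a,b,c,d)$, set $f[r]=\Delta f(a,b)-\Delta f(c,d)$.

**Definition 2** *A quadruple $r$ is a* comparison *if, for some $t\in T$, it is of one of the following kinds:*

- *a* strict comparison*: either $p_t(a,b)>p_t(c,d)$ and $p_0(a,b)\le p_0(c,d)$, or $a\succ_t b$ and $c=d$;*
- *an* indifference*: $a\sim_t b$ and $c=d$;*
- *a* tie*: $p_t(a,b)=p_t(c,d)$ and $p_0(a,b)=p_0(c,d)$.*

The idea is that a pair that starts behind another and ends ahead of it must have the larger utility difference.

**Lemma 2** *Let $\alpha$ satisfy (3). Then $(u,\alpha)$ rationalizes $\{p_t\}$ if and only if $u[r]>0$ for all strict comparisons and $u[r]=0$ for all indifferences. It does so strictly if and only if, in addition, $u[r]=0$ for all ties.*

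A *list* is a finite sequence of comparisons $r_i=(a_i,b_i,c_i,d_i)$, possibly with repetitions. Its two *sides* are $(a_1,d_1,a_2,d_2,\dots)$ and $(b_1,c_1,b_2,c_2,\dots)$. It is *balanced* if one side is a permutation of the other. In that case $\sum_i f[r_i]=0$ for every $f$.

## 3 Axiomatization

### 3.1 Solvable processes

Fix a deadline $\tau\in T$. Call $m$ a *midpoint* of $a$ and $b$ if $p_t(a,m)=p_t(m,b)$ for $t=0$ and $t=\tau$. A *continuum* is a compact, connected and separable subset of $X$.

**Solvability** *Any two alternatives lie in a continuum that contains a midpoint of any two of its elements.*

By the intermediate value theorem, this holds if $X$ is path connected and $p_0\equiv1/2$. It also holds if $X=X_1\times X_2$ with path connected factors, $\succsim_\tau$ depends only on first coordinates, and $p_0$ only on second ones. To see this, take a product of two paths and apply the intermediate value theorem first in $X_2$ and then in $X_1$.

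The next axioms are required for all $s,t\in T$ and all alternatives.

**Transitivity** *If $a\succsim_t b$ and $b\succsim_t c$, then $a\succsim_s c$.*

**Dominance** *If $p_t(a,b)\ge p_0(a,b)\ge1/2$, then $p_t(a,c)\ge p_t(b,c)$.*

**Quadruple Consistency** *If $p_0(a,b)=p_0(c,d)$, then*
$$p_t(a,b)\ge p_t(c,d)\iff p_s(a,c)\ge p_s(b,d)$$

Dominance says that an alternative favored by both bias and preference does at least as well against any opponent. Quadruple Consistency imposes Debreu's condition across deadlines, but only on equally biased pairs.

**Theorem 3** *Let $\{p_t\}$ be a Debreu process that satisfies Solvability. The following conditions are equivalent:*

1. *$\{p_t\}$ satisfies Transitivity, Dominance and Quadruple Consistency;*
2. *$\{p_t\}$ is strictly rationalized by a pair $(u,\alpha)$.*

*In this case, $u$ and $\alpha$ are continuous and cardinally unique.*

### 3.2 Locally solvable processes

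Solvability makes the range of $(u,\alpha)$ convex. The next condition allows that range to have any global shape.

**Local Solvability** *There is $o\in X$ such that $x\mapsto(p_0(x,o),p_\tau(x,o))$ maps every neighborhood of $o$ onto a neighborhood of $(1/2,1/2)$.*

For a smooth process on an open subset of $\mathbb R^n$, it is enough that this map have rank two at $o$.

**Cancellation** *No balanced list contains a strict comparison.*

**Theorem 4** *Let $\{p_t\}$ be a Debreu process that satisfies Local Solvability. The following conditions are equivalent:*

1. *$\{p_t\}$ satisfies Cancellation;*
2. *$\{p_t\}$ is strictly rationalized by a pair $(u,\alpha)$.*

*In this case, $u$ and $\alpha$ are continuous and cardinally unique.*

No Archimedean axiom is needed. Whenever the model fails, finitely many choice probabilities refute it.

### 3.3 General processes

Let $\rho$ be a pseudometric on $X$. The *$\rho$-defect* of a list is the least total distance of a one-to-one matching between its sides. Balanced lists have defect zero.

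**Robust Cancellation (for $\rho$)** *For every strict comparison $r$ there is $\delta>0$ such that, for all $n$, each list containing $r$ at least $n$ times has $\rho$-defect at least $n\delta$.*

*Weak Robust Cancellation* imposes this only on lists of strict comparisons and indifferences.

**Theorem 5** *Let $\{p_t\}$ be a Debreu process and $\rho$ a separable pseudometric on $X$. The following conditions are equivalent:*

1. *$\{p_t\}$ satisfies Weak Robust Cancellation (resp., Robust Cancellation) for $\rho$;*
2. *$\{p_t\}$ is rationalized (resp., strictly rationalized) by a pair $(u,\alpha)$ with $u$ Lipschitz for $\rho$.*

*In particular, a rationalizing (resp., strictly rationalizing) pair exists if and only if condition 1 holds for some separable $\rho$. A continuous pair exists if and only if it holds for some continuous separable $\rho$.*

## 4 The limits of axiomatization

One would like to keep the short axioms of Theorem 3 and assume only connectedness. This is impossible already when $T=\{1\}$. When $X$ is a compact interval, the continuous processes $(p_0,p_1)$ form a Polish space under the uniform metric.

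**Theorem 6** *Let $T=\{1\}$.*

1. *For every $n$, some Debreu process on a compact connected subset of $\mathbb R^2$ satisfies Local Solvability and violates Cancellation, while no list of length at most $n$ violates it.*
2. *Some Debreu process on $[0,1]$ has no rationalization, although on each finite set it agrees with a Debreu process on $[0,1]$ that is strictly rationalized by a continuous pair.*
3. *On a compact interval, the set of Debreu processes rationalized by a continuous pair is not coanalytic. In particular, it is not Borel.*

By part 2, no family of conditions imposed on all finite tuples of alternatives characterizes either notion of rationalizability.

Part 3 excludes more. An axiom that imposes a Borel condition on the process and on every *sequence* of alternatives defines a coanalytic set, and so do countably many such axioms. This covers the usual Archimedean and continuity axioms. Hence the quantifier "for some continuous $\rho$" in the weak version of Theorem 5 cannot be replaced by axioms of this type.

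## 5 Back to softmax

A *psychometric utility* in the sense of CMMR ranks differences as the $w_t$ do. If this is demanded of $u$, all pairs become comparable and the problem reduces to Theorem 1.

**Proposition 7** *Let $\{p_t\}$ be a Debreu process with positive probabilities. The following conditions are equivalent:*

1. *$w_t(a,b)\ge w_t(c,d)\iff w_s(a,c)\ge w_s(b,d)$ for all $s,t\in T$ and $a,b,c,d\in X$;*
2. *$\{p_t\}$ is rationalized by a continuous pair $(u,\alpha)$ such that $w_t=g_t(\Delta u)$, with $g_t$ strictly increasing, for all $t\in T$.*

*Under the Choice Axiom, condition 1 is Intensity Consistency and condition 2 is (1).*

Under the Choice Axiom, Transitivity says that $\succsim_t$ does not depend on $t$, and Quadruple Consistency is Intensity Consistency restricted to equally biased pairs. With solvability, these weaker requirements suffice.

**Corollary 8** *Let $\{p_t\}$ satisfy the Deliberative Luce Axioms and either Solvability or Local Solvability. Then $\{p_t\}$ is softmax if and only if it satisfies Transitivity and Quadruple Consistency.*

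## 6 Concluding remarks

**Identification.** Under either solvability condition, the ordering of choice probabilities at time $0$ and at one deadline identifies utility and bias cardinally. The analyst need not know the distribution of noise.

**What remains open.** Part 3 of Theorem 6 concerns continuous pairs and the weak monotonicity (5) used by CMMR. We do not know whether it extends to strict rationalizations or to discontinuous utilities. For these we have the characterization in Theorem 5 and the impossibility in part 2.

## A Proofs of the results of Section 2

**Proof of Theorem 1** Debreu (1958) proves that a cardinally unique $\alpha$ satisfying (3) exists if $p_0$ satisfies the quadruple condition and each $p_0(\cdot,a)$ has an interval as its range. The latter holds because $X$ is connected.

If $\alpha$ is not constant, then it takes uncountably many values. So for each $\varepsilon>0$ there are $c,d$ with $0<\Delta\alpha(c,d)<\varepsilon$. The set $\{x:p_0(d,c)<p_0(x,a)<p_0(c,d)\}$ is a neighborhood of $a$ on which $|\alpha(x)-\alpha(a)|<\varepsilon$. ■

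**Proof of Lemma 2** Given (3), positivity of $u[r]$ on strict comparisons of the first type is the contrapositive of (5). Positivity on those of the second type, together with nullity on indifferences, is (4). Given (5), condition (6) fails exactly when $u[r]\ne0$ for some tie. ■

## B Proofs of the results of Section 3

We use three classical results.

- **(E)** A continuous complete preorder on a connected separable space has a continuous utility (Eilenberg, 1941; Debreu, 1954).
- **(A)** Let $\circ$ be a continuous, strictly increasing, commutative and idempotent operation on a compact interval. If $(x\circ y)\circ(z\circ w)=(x\circ z)\circ(y\circ w)$ identically, then $k(x\circ y)=(k(x)+k(y))/2$ for some continuous strictly increasing $k$ (Aczél, 1948).
- **(H)** An Archimedean totally ordered abelian group embeds as an ordered group in $\mathbb R$, uniquely up to a positive factor (Hölder's theorem; see Krantz et al., 1971, Chapter 2).

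In all the proofs, $\alpha$ is given by Theorem 1.

**Proof of Theorem 3** That 2 implies 1 is immediate from (3)–(6). We prove the converse.

Taking $c=b$ in Transitivity shows that all the $\succsim_t$ coincide with one complete preorder $\succsim$. It is continuous by Continuity.

For pairs with $\Delta\alpha(a,b)=\Delta\alpha(c,d)$, write $ab\ge cd$ if $p_t(a,b)\ge p_t(c,d)$. By Quadruple Consistency this does not depend on $t\in T$. Write $\equiv$ for the symmetric part. We have

$$ab\ge cd\iff ac\ge bd\iff dc\ge ba\tag{7}$$

and likewise for strict inequalities. Let $a\circ b$ denote any midpoint of $a$ and $b$. It is also a midpoint of $b$ and $a$, and $\alpha(a\circ b)=(\alpha(a)+\alpha(b))/2$.

*Step 1: halving.* Let $\Delta\alpha(a,b)=\Delta\alpha(c,d)$, $m=a\circ b$ and $n=c\circ d$. If $am\ge cn$, then also $mb\ge nd$. By (7), $ac\ge mn\ge bd$, so $ab\ge cd$. In the same way, $cn>am$ gives $cd>ab$. Thus

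$$ab\ge cd\iff a(a\circ b)\ge c(c\circ d)\tag{8}$$

*Step 2: midlines.* Let $x=a\circ c$, $y=b\circ c$ and $z=a\circ b$. Then $cx\equiv xa$, $cy\equiv yb$ and $az\equiv zb$, and the pairs $xy$ and $az$ are equally biased. By (7),

$$\begin{aligned}xy\ge az&\iff xa\ge yz\iff cx\ge yz\iff cy\ge xz\iff yb\ge xz\\&\iff yx\ge bz\iff zb\ge xy\iff az\ge xy\end{aligned}$$

One of the two end inequalities holds, hence both do:

$$(a\circ c)(b\circ c)\equiv a(a\circ b)\tag{9}$$

*Step 3: parallelograms.* Let $\Delta\alpha(a,b)=\Delta\alpha(c,d)$ and $e=b\circ d$. By (8) and (9), $ab\ge cd$ is equivalent to $(a\circ d)e\ge(c\circ b)e$. By (7), this is equivalent to $(a\circ d)(c\circ b)\ge ee$. Since $p_t(e,e)=1/2=p_0(a\circ d,c\circ b)$, we get

$$ab\ge cd\iff a\circ d\succsim b\circ c\tag{10}$$

*Step 4: the utility.* If $ab\equiv cd$, then $a\succsim b\iff c\succsim d$. Hence $a\succsim a\circ b\iff a\circ b\succsim b$, and by transitivity both are equivalent to $a\succsim b$. Then (9) gives

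$$a\succsim b\iff a\circ c\succsim b\circ c$$

for all choices of midpoints. So $\circ$ induces a strictly increasing, commutative and idempotent operation on $X/{\sim}$. By (9),

$$(b\circ a)(c\circ a)\equiv b(b\circ c)\equiv(b\circ d)(c\circ d)$$

and (10) yields $(a\circ b)\circ(c\circ d)\sim(a\circ c)\circ(b\circ d)$.

If all alternatives are indifferent, set $u=0$. Otherwise, let $a\succ b$ and take a continuum $K\ni a,b$ as in Solvability. By (E), $\succsim$ has a continuous utility $v$ on $K$. The triples $(x,y,m)\in K^3$ with $m$ a midpoint of $x$ and $y$ form a compact set. So the operation induced on the compact interval $v(K)$ has a compact graph and is continuous. Thus (A) applies.

Since $K$ is connected, it meets every indifference class between $b$ and $a$. The order interval $[b,a]$ of $X/{\sim}$ therefore has an increasing bijection onto a real interval that turns $\circ$ into the arithmetic mean. Monotone solutions of Jensen's equation are affine, so this bijection is cardinally unique.

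Normalize these bijections at two fixed classes. Those defined on order intervals containing both classes then agree with one another. They define a function $u$ on $X$ that satisfies (4), has an interval as its range, and obeys

$$u(a\circ b)=\frac{u(a)+u(b)}2\tag{11}$$

It is continuous because $\succsim$ is continuous and $u(X)$ is an interval.

By (10) and (11), equally biased pairs satisfy $p_t(a,b)\ge p_t(c,d)\iff\Delta u(a,b)\ge\Delta u(c,d)$. This proves (6). It also shows that $p_t=\phi_t(\Delta u,\Delta\alpha)$ for some function $\phi_t$ on $S-S$, where $S=(u,\alpha)(X)$.

*Step 5: monotonicity.* Write $\bar a=(u(a),\alpha(a))$. The image of each continuum in Solvability is compact and closed under midpoints, hence convex. So $S$ is convex.

Let $z=\bar c-\bar d$ and $z'=\bar a-\bar b$, and suppose that $w=z'-z$ has nonnegative coordinates. Let $g$ be the average of $\bar a,\bar b,\bar c,\bar d$. Fix $\theta\in(0,1)$ and $n$ with $\theta/n\le(1-\theta)/4$. For $0\le k<n$, set

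$$x_k=(1-\theta)g+\theta\Big(\bar c+\frac kn(\bar a-\bar c)\Big),\qquad y_k=(1-\theta)g+\theta\Big(\bar d+\frac kn(\bar b-\bar d)\Big)$$

The points $x_k$, $y_k$ and $x_k+\theta w/n$ are convex combinations of $\bar a,\bar b,\bar c,\bar d$, so they lie in $S$. Dominance gives $\phi_t(x_k+\theta w/n-y_k)\ge\phi_t(x_k-y_k)$. Since $x_k-y_k=\theta(z+kw/n)$, chaining these inequalities gives $\phi_t(\theta z')\ge\phi_t(\theta z)$.

In a continuum $K\ni a,b$ as above, choose $a_\theta$ with image $\theta\bar a+(1-\theta)\bar b$. Every cluster point of $a_\theta$ as $\theta\to1$ has image $\bar a$. By compactness and Continuity, $\phi_t(\theta z')=p_t(a_\theta,b)\to\phi_t(z')$. The same holds for $z$, and (5) follows.

Finally, the utility of any strict rationalization represents $\succsim$ and satisfies (11), by Lemma 2. It is therefore a positive affine transformation of $u$. ■

**Proof of Theorem 4** That 2 implies 1 follows from Lemma 2. We prove the converse.

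Consider the group of finitely supported integer-valued functions on $X$ with sum zero. Associate with $r=(a,b,c,d)$ the element $1_a-1_b-1_c+1_d$. Let $G$ be the quotient by the subgroup generated by ties and indifferences, and let $[a,b]$ be the class of $1_a-1_b$.

Call *positive* the nonempty sums of classes of strict comparisons. The negative of a tie or indifference is again one. So Cancellation says that $0$ is not positive, and $G$ is a partially ordered group.

Set $P(a,b)=(p_0(a,b)-\frac12,\ p_\tau(a,b)-\frac12)$. Pairs with the same $P$ have the same class. By Local Solvability, there is $\varepsilon_0>0$ such that for $|q|\le\varepsilon_0$ some pair has $P=(0,q)$. Denote its class by $e(q)$. The function $e$ is odd and strictly increasing.

Given $0<\varepsilon\le\varepsilon_0$, choose a neighborhood $U_\varepsilon$ of $o$ with $|p_\tau-\frac12|<\varepsilon$ on $U_\varepsilon^2$. Choose also an open square $V_\varepsilon\subseteq P(U_\varepsilon,o)$ centered at the origin.

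*Step 1: if $P(a,b)\in V_\varepsilon$, then $[a,b]=e(q)$ for some $|q|<\varepsilon$.* Let $P(a,b)=(y,z)$. Pick $x,x'\in U_\varepsilon$ with $P(x,o)=(y,z)$ and $P(x',o)=(y,y)$. Then $x'\sim_\tau o$, so $[a,b]=[x,o]=[x,x']$. Moreover $\alpha(x)=\alpha(x')$, so $P(x,x')=(0,q)$ with $|q|<\varepsilon$.

*Step 2: there is $\varepsilon_1>0$ such that, if $0<q'<q<\varepsilon_1$, then $e(q)-e(q')=e(q'')$ for some $0<q''<q$.* For small $q$ and $q'$, pick $x,x'\in U_{\varepsilon_0}$ with $P(x,o)=(0,q)$ and $P(x',o)=(0,q')$. Then $e(q)-e(q')=[x,x']=e(q'')$ for some $q''$. The bounds follow from $0<e(q'')<e(q)$.

*Step 3: $G$ is totally ordered and Archimedean.* Fix $0<\varepsilon<\varepsilon_1$ and let $H$ be the subgroup generated by the $e(q)$ with $|q|<\varepsilon$. By Step 1 and Continuity, the equivalence relation $[a,b]\in H$ has open classes. Since $X$ is connected, $H=G$.

Write $g\ne0$ as a shortest sum of such $e(q)$. By Step 2, no two terms have opposite signs. So $g$ is positive or negative. If $g>0$, then $g\ge e(q)$ for some $0<q<\varepsilon$. Taking $q$ in place of $\varepsilon$, any $h\in G$ is a sum of some number $n$ of terms smaller than $e(q)$. Hence $h\le ng$.

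*Step 4: the utility.* Let $\chi:G\to\mathbb R$ be given by (H), and set $u(x)=\chi([x,o])$. By Lemma 2, $(u,\alpha)$ strictly rationalizes the process.

In Step 2, one of $\chi(e(q'))$ and $\chi(e(q''))$ is at most $\chi(e(q))/2$. Hence $\chi(e(q))\to0$ as $q\to0$, and Step 1 shows that $u$ is continuous. The utility of any strict rationalization induces an order embedding of $G$, so (H) gives uniqueness. ■

**Proof of Theorem 5** In the weak case, "comparison" below means strict comparison or indifference.

*2 implies 1.* Let $L>0$ be a Lipschitz constant of $u$. By Lemma 2, a list containing $r$ at least $n$ times has $\sum_i u[r_i]\ge n\,u[r]$. This sum is at most $L$ times the defect. Take $\delta=u[r]/L$.

*1 implies 2.* Let $\mathcal L$ be the set of $1$-Lipschitz functions that vanish at a fixed point. Under pointwise convergence it is compact and convex. It is metrizable because $\rho$ is separable. By Birkhoff's theorem and Kantorovich–Rubinstein duality, the defect of a list equals $\max_{f\in\mathcal L}\sum_i f[r_i]$.

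Fix a strict comparison $r$, with its $\delta$, and comparisons $r_1,\dots,r_k$. Suppose that the compact convex set

$$\{(f[r]-\delta,\ f[r_1],\dots,f[r_k]):f\in\mathcal L\}$$

misses the nonnegative orthant. Then some nonnegative vector has a negative inner product with all its points. By compactness, we can perturb and rescale this vector to have positive integer entries $n,n_1,\dots,n_k$. The list with $n$ copies of $r$ and $n_i$ copies of $r_i$ then has defect less than $n\delta$, a contradiction.

Let $\mathcal K$ be the set of $f\in\mathcal L$ that are nonnegative on all comparisons. Such functions vanish on indifferences and, in the strict case, on ties, because these can be reversed. By the finite intersection property, for each strict $r$ some $f\in\mathcal K$ has $f[r]>0$. Take a dense sequence $\{f_j\}$ in $\mathcal K$. Then $u=\sum_{j\ge1}2^{-j}f_j$ lies in $\mathcal K$ and is positive on every strict comparison. Lemma 2 applies.

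For the last assertions, given $u$, take $\rho=|\Delta u|$. It is separable, and it is continuous if $u$ is. Conversely, functions that are Lipschitz for a continuous $\rho$ are continuous. ■

## C Proofs of the results of Section 4

We specify processes by their log-odds and write $x^+=\max\{x,0\}$.

**Proof of Theorem 6, part 1** Let $\eta=1/(100n)$. Let $\Gamma$ be the polygonal line through $(-1,1)$, $(0,0)$, $(1,1)$, $(1,2)$, and let $X=\Gamma\cup[0,\eta]^2$. Denote the first coordinate by $\alpha$ and the second by $u$. Set

$$V=\alpha+u,\qquad\tilde u=u-\tfrac12(u-1)^+$$

Call $(a,b)$ *boosted* if $\alpha(a)<0$ and $\Delta u(a,b)>0.9$. For such pairs let $B(a,b)=-B(b,a)=11(\Delta u(a,b)-0.9)$, and let $B=0$ elsewhere. Define

$$\ell_0=\Delta\alpha,\qquad\ell_1=\Delta V+B$$

This is a Debreu process, Local Solvability holds at the center of the square, and $u$ represents $\succsim_1$.

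The quadruple $(a,b,c,d)=((-1,1),(0,0),(1,2),(1,1))$ is a strict comparison, since $\ell_1(a,b)=1.1>1=\ell_1(c,d)$ and $\ell_0(a,b)<\ell_0(c,d)$. Cut both segments into $1/\eta$ equal steps. The steps of the first tie with $((0,\eta),(\eta,0))$, and those of the second with $((0,\eta),(0,0))$. Also $(\eta,0)\sim_1(0,0)$. So $[a,b]=[c,d]$ in the group $G$ of Appendix B, and Cancellation fails.

We claim that every comparison $r$ satisfies one of the following:

(I) $u[r]\ge0$, strictly if $r$ is strict, and $\tilde u[r]\ge-8\eta$;

(II) $\tilde u[r]>0.3$.

Given the claim, summing $u[r]$ shows that a violating list contains a comparison of type (II). If its length were at most $n$, summing $\tilde u[r]$ would give $0>0.3-8n\eta>0$.

Comparisons with $c=d$ and $a\succsim_1b$ in Definition 2 satisfy (I). The others have $\ell_1(a,b)\ge\ell_1(c,d)$ and $\alpha[r]\le0$. There are two cases.

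*Case $B(a,b)\le B(c,d)$.* Then $V[r]\ge0$, strictly if $r$ is strict, and the same holds for $u[r]=V[r]-\alpha[r]$. Obtain $\bar r$ from $r$ by replacing points of the square with the origin. This changes $\alpha[r]$ and $\tilde u[r]$ by at most $2\eta$, and $V[r]$ by at most $4\eta$.

Parametrize the three segments of $\Gamma$ affinely by $[0,1]$, $[1,2]$, $[2,3]$, and identify the entries $a,b,c,d$ of $\bar r$ with their parameters. Let

$$\sigma(s)=1_{s<a}-1_{s<b}-1_{s<c}+1_{s<d},\qquad\sigma_i=\int_{i-1}^i\sigma$$

Then $\sigma_1+\sigma_2=\alpha[\bar r]\le2\eta$ and $2\sigma_2+\sigma_3=V[\bar r]\ge-4\eta$. If $\sigma_1>4\eta$, then $\sigma_2<-2\eta$ and $\sigma_3>0$. The integer-valued function $\sigma$ vanishes outside $[0,3]$, so its total variation would be at least $6$. But it is at most $4$. Hence $\sigma_1\le4\eta$ and $\tilde u[\bar r]=-\sigma_1+V[\bar r]/2\ge-6\eta$. This gives (I).

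*Case $B(a,b)>B(c,d)$.* Replacing $r$ with $(d,c,b,a)$ if necessary, we may assume that $(a,b)$ is boosted. Then $\Delta\tilde u(a,b)=\Delta u(a,b)>0.9$. Also $\ell_1(a,b)\le1.1$, because $V(a)=0\le V(b)$.

If $\Delta u(c,d)<\Delta u(a,b)$, then (I) holds because $\Delta\tilde u\le(\Delta u)^+$. Otherwise $\Delta u(c,d)>0.9$, and $(c,d)$ is not boosted since $B(c,d)<B(a,b)$. So $B(c,d)=0$ and $c$ lies on the last two segments of $\Gamma$, where $\tilde u=V/2$. Since $\tilde u\ge V/2-\eta$ on $X$,

$$\Delta\tilde u(c,d)\le\tfrac12\ell_1(c,d)+\eta<0.6$$

This gives (II). ■

In the next two proofs, $X$ is an interval, $\alpha(x)=-x$ and $\ell_0=\Delta\alpha$. We define $\ell_1(a,b)$ for $a\ge b$ and extend it by antisymmetry. If $u$ is strictly increasing, the hypotheses of (5) force $a-b$ and $c-d$ to have the same sign. So (5) and (6) need only be checked when $0<a-b\le c-d$.

**Proof of Theorem 6, part 2** Write $h=a-b$ and $s=a+b$. For $\delta\in[0,1]$, let

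$$\ell_1^\delta(a,b)=L(h,s)=h+s\,h\max\{h,\delta\}$$

The processes indexed by $0$ and by $\delta$ agree on pairs at distance at least $\delta$. It suffices to show that the first has no rationalization and that the second, for $\delta>0$, has a continuous strict one.

Let $\delta>0$ and $u(x)=x+\delta x^2/5$, so that $\Delta u=h(1+\delta s/5)$. Conditions (4) and (6) are clear. For (5), suppose $0<h\le h'$ and $h(1+\delta s/5)\ge h'(1+\delta s'/5)$. Then $0\le5(h'-h)\le\delta h(s-s')$. Since $L(\cdot,s')$ is $5$-Lipschitz,

$$L(h,s)-L(h,s')\ge\delta h(s-s')\ge5(h'-h)\ge L(h',s')-L(h,s')$$

So $L(h,s)\ge L(h',s')$, as required.

Let $\delta=0$ and suppose that $u$ is the utility of a rationalization. Comparing the two halves of $[0,1]$, Lemma 2 gives $\Delta u(1,\frac12)>\Delta u(\frac12,0)$.

Cut the left half into $n$ steps of length $h=1/(2n)$, and the right half into $n+2$ steps of length $h'=1/(2n+4)$. As $h=h'+4hh'>h'+2h'^2$, each left step has a larger $\ell_1$ and a smaller $\ell_0$ than each right step. By Lemma 2,

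$$\frac{\Delta u(\frac12,0)}{n}>\frac{\Delta u(1,\frac12)}{n+2}$$

Letting $n\to\infty$ gives a contradiction. ■

**Proof of Theorem 6, part 3** By a theorem of Hurewicz, the uncountable sets are not a coanalytic subset of the space of nonempty compact subsets of an interval, with the Hausdorff metric (Kechris, 1995, Theorem 27.5). We assign continuously to each nonempty compact $C\subseteq[2,3]$ a Debreu process on $X=[0,11]$. It will be rationalized by a continuous pair if and only if $C$ is uncountable. This suffices, because continuous preimages of coanalytic sets are coanalytic.

*The construction.* Let $\mu$ be the measure with density $1-\operatorname{dist}(x,C)/100$ on $[0,5]$, density $1/2$ on $(5,6)$, and density $1$ on $[6,11]$. Set

$$\theta(h)=\frac h{1+h},\qquad\gamma(h)=\max\{4,\ h-\tfrac12\}$$

A closed interval $I$ of length $h$ has the following two properties.

(a) *If $I$ meets $C$, then $\mu(I)\ge\theta(h)$.* The density on $I$ is at least $1-h/100$ if $h\le1$, and at least $1/2$ if $h>1$.

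(b) *If $I$ has an endpoint in $[2,3]$, then $\mu(I)\le\gamma(h)$.* This is clear if $h\le4$. If $h>4$, then $I\supseteq[5,6]$.

For $I=[b,a]$, define

$$\ell_1(a,b)=\psi(I)=-\big(\theta(h)-\mu(I)\big)^++1_{\{I\supseteq[2,3]\}}\big(\mu(I)-\gamma(h)\big)^+$$

By (b), $\ell_1$ is continuous. It depends continuously on $C$ in the uniform metric. Since $\psi(I)>-h$ when $h>0$, the relation $\succsim_1$ is the usual order.

*Suppose $C$ is uncountable.* Then it carries a nonatomic measure $\nu$ of mass $11$. The function $u(x)=(\mu+\nu)([0,x])$ is continuous and strictly increasing. We claim that

$$\psi(I)=-\big(\theta(h)-\Delta u(a,b)\big)^++\big(\Delta u(a,b)-11-\gamma(h)\big)^+\tag{12}$$

The first terms of the two formulas coincide if $I$ misses $C$, and both vanish by (a) if it meets $C$. The second terms coincide if $I\supseteq[2,3]$. Otherwise, either $I$ has an endpoint in $[2,3]$ and both vanish by (b), or $I$ misses $[2,3]$ and both vanish because $\Delta u(a,b)\le11$.

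The right side of (12) is increasing in $\Delta u$ and decreasing in $h=-\Delta\alpha$. So $(u,\alpha)$ rationalizes the process.

*Suppose a continuous pair rationalizes the process.* Its utility is strictly increasing and defines a nonatomic Stieltjes measure $m$. By Lemma 2, intervals of equal length with $\psi(I)>\psi(J)$ satisfy $m(I)>m(J)$.

Let $O=[0,5]\setminus C$. Take a closed interval $J\subseteq O$ at distance at least $\varepsilon$ from $C$, of length $0<h<\varepsilon/100$. Then $\mu(J)<h(1-h)<\theta(h)$. So $\psi(J)<0=\psi(J+6)$ and $m(J)<m(J+6)$.

By subdivision, $m(J)\le m(J+6)$ for every closed interval $J\subseteq O$. Exhausting the components of $O$ gives $m(O)\le m([6,11])$.

On the other hand, $\mu([0,5])\ge4.85>\gamma(5)$, so $\psi([0,5])>0=\psi([6,11])$. Hence $m([0,5])>m([6,11])\ge m(O)$, that is, $m(C)>0$. Since $m$ is nonatomic, $C$ is uncountable. ■

## D Proofs of the results of Section 5

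**Proof of Proposition 7** That 2 implies 1 is immediate. Assume 1. Then all the $w_t$, $t\in T$, rank pairs alike. Theorem 1, applied to $1/(1+e^{-w_\tau})$ in place of $p_0$, gives a continuous $u$ with $w_t=g_t(\Delta u)$, where $g_t$ is odd and strictly increasing. Since $\ell_t=\ell_0+g_t(\Delta u)$, conditions (4) and (5) hold.

Under the Choice Axiom, Luce's theorem gives $p_t(a,A)\propto e^{v_t(a)}$, so $w_t=\Delta(v_t-v_0)$. Then $w_t(a,b)-w_t(c,d)=w_t(a,c)-w_t(b,d)$, and condition 1 says exactly that the $w_t$ rank pairs alike. Pairs $(a,a)$, which CMMR omit, add nothing: the sign of $w_t(a,b)$ is determined by comparing $(a,c)$ with $(b,c)$ for a third alternative $c$.

In condition 2, the identity $w_t(a,c)=w_t(a,b)+w_t(b,c)$ makes $g_t$ a monotone solution of Cauchy's equation on an interval. So $g_t(x)=x/\lambda(t)$ with $\lambda(t)>0$, which is (1) with bias $v_0$. ■

**Proof of Corollary 8** Necessity is clear. Conversely, set $u_t=v_t-v_0$. By Transitivity, all the $u_t$ represent the same preorder. By Quadruple Consistency, $u_t[r]$ and $u_\tau[r]$ have the same sign whenever $v_0[r]=0$.

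Under Solvability, each $u_t$ therefore satisfies (11). Under Local Solvability, apply the proof of Theorem 4 to the process $\{p_0,p_\tau\}$, which $(u_\tau,v_0)$ strictly rationalizes. Each $u_t$ induces a homomorphism on $G$ that is positive on $e(q)$ for $q>0$, hence an order embedding.

In both cases $u_t$ is a positive affine transformation of $u_\tau$, and (1) follows. ■

## E References

Aczél, J. (1948). On mean values. *Bulletin of the American Mathematical Society*, 54, 392-400.

Cerreia-Vioglio, S., Maccheroni, F., Marinacci, M., and Rustichini, A. (2023). Multinomial logit processes and preference discovery: inside and outside the black box. *Review of Economic Studies*, 90, 1155-1194. Numbering refers to the January 2021 version of arXiv:2004.13376.

Davidson, D., and Marschak, J. (1959). Experimental tests of a stochastic decision theory. In *Measurement: Definitions and Theories*. Wiley.

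Debreu, G. (1954). Representation of a preference ordering by a numerical function. In *Decision Processes*. Wiley.

Debreu, G. (1958). Stochastic choice and cardinal utility. *Econometrica*, 26, 440-444.

Eilenberg, S. (1941). Ordered topological spaces. *American Journal of Mathematics*, 63, 39-45.

Kechris, A. S. (1995). *Classical descriptive set theory*. Springer.

Krantz, D. H., Luce, R. D., Suppes, P., and Tversky, A. (1971). *Foundations of measurement*, vol. 1. Academic Press.

Luce, R. D. (1959). *Individual choice behavior*. Wiley.

Ok, E. A., and Weaver, N. (2021). Lipschitz Bernoulli utility functions. arXiv:2104.11205.

Pfanzagl, J. (1959). A general theory of measurement: applications to utility. *Naval Research Logistics Quarterly*, 6, 283-294.

Scott, D. (1964). Measurement structures and linear inequalities. *Journal of Mathematical Psychology*, 1, 233-247.

Scott, D., and Suppes, P. (1958). Foundational aspects of theories of measurement. *Journal of Symbolic Logic*, 23, 113-128.

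Tversky, A. (1969). Intransitivity of preferences. *Psychological Review*, 76, 31-48.
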